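# Continuous time Lévy flights in long range correlated force fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a random walker with step index $f<2$ and time index $g<1$ in a Gaussian force field in $d\ge2$ dimensions. The force may be compressible and time dependent, and its correlations, of order $|x|^{-a}|t|^{-b}$, need not be integrable. For weak disorder we prove that the dynamic exponent is $z=f/g$, in almost every realization of the field, whenever $a>2f-2-fb/g$. For $b=0$ this is the threshold predicted by the renormalization group. We also bound the distance between the walker and a free walker driven by the same noise, with an exponent that is optimal for bounds uniform in the coupling. For quenched fields with $a>f$ and $d>3f/2$ the conclusions hold at every strength of the disorder.

## I. Introduction

Fogedby [1] described continuous time Lévy flights by coupled Langevin equations for position and time, and found the dynamic exponent $z=f/g$. Relying on a one-loop calculation [2], he argued that weak quenched disorder does not change this value and is irrelevant above the dimension $2f-2$. He left open the case of a time dependent random force, in which the waiting times and the field interact.

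The renormalization group treatment was developed further in [3,4]. For static correlations decaying as $|x|^{-a}$, it predicts that disorder is irrelevant when $a>2f-2$ [4]. These calculations are formal expansions.

Rigorous results cover other situations. The force free scaling limit is in [5]. For steps of finite variance, weak isotropic disorder of finite range is irrelevant in $d\ge3$ [6,7]. For stable noise, homogenization is known for periodic drifts [8] and for divergence free random drifts [9]; see [10] for a recent account. In the last two settings an invariant measure is available from the start. We know of no proof for Lévy flights in a general force field with non-integrable correlations, static or not.

Here we give such a proof, down to the predicted threshold, and extend the threshold to time dependent fields. For a large class of static fields we also remove the assumption of weak disorder. The starting observation is that a few extra long steps can be inserted into a Lévy flight without noticeably changing its law.

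The induction over scales, with rare regions treated separately, follows the general strategy of [6,7]. We also use a Gaussian Hölder inequality [11], hypercontractivity [12], and the decision tree argument of [13]. The latter was combined with multiscale decompositions of Gaussian fields in [14], in the context of percolation.

Section II defines the model and states the results. Section III treats the insertion of long steps. Sections IV and V deal with typical and rare regions of the field, and Section VI combines them in a scaling analysis. Section VII treats strong disorder, Section VIII verifies the hypotheses for power law fields, and Section IX contains a discussion.

## II. Langevin equations

We take the equations of [1] step by step, before the continuum limit in the path variable:

$$r_{j+1}=r_j+\lambda G(r_j,t_j)+\eta_j,\qquad t_{j+1}=t_j+\tau_j,\qquad r_0=0,\quad t_0=0. \tag{1}$$

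Throughout, $d\ge2$, $0<f<2$ and $0<g<1$. The steps $\eta_j$, the waiting times $\tau_j$ and the field $G$ are all independent.

- The steps have a common even density $\pi$, with $\pi(\eta)\le C(1+|\eta|)^{-d-f}$ everywhere and $\pi(\eta)\ge c|\eta|^{-d-f}$ for large $|\eta|$.
- The waiting times are positive and identically distributed, with $cu^{-g}\le P(\tau>u)\le Cu^{-g}$ for $u\ge1$. We call the sequence $\tau=(\tau_j)$ the clock.
- The field $G$ is a continuous, centered, stationary Gaussian vector field. Its law is invariant under $G(x,t)\to-G(-x,t)$.

The free walker is $r^0_n=\sum_{j<n}\eta_j$. The displacement caused by the force is

$$D_n=r_n-r_n^0=\lambda\sum_{j<n}G(r_j,t_j),\qquad D_n^*=\max_{j\le n}|D_j| .$$

Norms $\|\cdot\|_q$ average over all the randomness.

For two sets of space-time points, let $\operatorname{cor}(A,A')$ be the supremum of the correlation coefficients between linear combinations of field values in $A$ and in $A'$. A box of size $(L,T)$ is a set $B(x,L)\times[t-T,t+T]$. We express the decay of correlations as follows.

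**(M)** There are $a>0$, $b\ge0$ and $K$ such that any two boxes of the same size $(L,T)$, with $L,T\ge1$, satisfy

$$\operatorname{cor}\le Kw,\qquad w=(1+|x-x'|/L)^{-a}(1+|t-t'|/T)^{-b}. \tag{2}$$

Quenched fields correspond to $b=0$. Put

$$\kappa=\frac af+\frac bg,\qquad \theta_*=\max\Big(\frac12,\,1-\frac\kappa2\Big).$$

Then $\theta_*<1/f$ exactly when $a>2f-2-fb/g$.

**Theorem 1 (weak disorder).** *Assume (M) and $a>2f-2-fb/g$. There is $\lambda_0>0$ such that for every $\theta>\theta_*$ and $q<\infty$,*

$$\|D_n^*\|_q\le C_{\theta,q}\,\lambda\, n^{\theta}\qquad(n\ge1,\ 0<\lambda\le\lambda_0). \tag{3}$$

For strong disorder we use two other hypotheses.

**(E)** The field is static and $G(x)=\sum_i\varphi_i(x)\xi_i$, with independent standard normal $\xi_i$. The indices fall into classes $\mathcal I_\ell$, $\ell=1,2,4,\dots$, such that

$$\sup_x\sum_{i\in\mathcal I_\ell}|\varphi_i(x)|\le K\ell^{-a/2},\qquad \int|\varphi_i|\le K\ell^{d-a/2}\quad(i\in\mathcal I_\ell).$$

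**(N)** A step can be written $\eta=\zeta+\sigma\omega$, where $\omega$ is a standard normal vector independent of $(\zeta,\sigma)$. Here $0<\sigma\le1$, all moments of $1/\sigma$ are finite, and $(-\zeta,\sigma)$ has the same law as $(\zeta,\sigma)$.

Condition (N) holds for the isotropic stable law and for $\pi\propto(1+|\eta|^2)^{-(d+f)/2}$, both being Gaussian scale mixtures. It also holds for any admissible step law after adding arbitrarily weak thermal noise.

**Theorem 2 (arbitrary disorder).** *Assume (E), (N), $a>f$ and $d>3f/2$. For every $\lambda>0$, $\theta>1/2$ and $q<\infty$, one has $\|D^*_n\|_q=O(n^\theta)$.*

In physical time, set $r(t)=r_{n(t)}$ and $r^0(t)=r^0_{n(t)}$, where $n(t)=\max\{n:t_n\le t\}$.

**Corollary.** *Under the hypotheses of either theorem, and for every $\theta$ allowed there, almost surely*

$$\sup_{u\le t}|r(u)-r^0(u)|=O(t^{g\theta}). \tag{4}$$

*Since $\theta<1/f$ is allowed, for almost every field the process $\big(s^{-g/f}r(st)\big)_{t\ge0}$ has the same limits in law, as $s\to\infty$, as the rescaled free process. In particular $z=f/g$.*

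The standard example has covariance $C(x)(1+|t|)^{-b}$, where

$$\hat C(p)=\frac{|p|^{a-d}}{(1+|p|^2)^{d}}\Big[\Delta_T\Big(1-\frac{p\otimes p}{|p|^2}\Big)+\Delta_L\frac{p\otimes p}{|p|^2}\Big], \tag{5}$$

with $0<a\le d$, $0\le b<1$ and $\Delta_T,\Delta_L>0$. Section VIII shows that it satisfies (M), and also (E) when $b=0$. Short range disorder is the case $a=d$, $\Delta_T=\Delta_L$.

## III. Long steps

We take $\lambda\le1$; in Theorem 2 the strength is absorbed into $G$. Constants do not depend on $\lambda$. The first lemma transfers estimates from a fixed point to the position of the walker.

**Lemma 1.** *Let $\Phi(y)\ge0$ depend on $y$, the field, the clock and the steps with index at least $j$. For $v\ge1$,*

$$E\big[\Phi(r_j);\,|D_j|\le v\,\big|\,\tau\big]\le Cv^d\sup_yE[\Phi(y)\mid\tau]. \tag{6}$$

*Moreover, $\Gamma_n=\max_{j<n}|G(r_j,t_j)|$ satisfies*

$$P(\Gamma_n>u)\le Cn(nu)^de^{-cu^2}\qquad(u\ge1). \tag{7}$$

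*Proof.* The case $j=0$ is trivial. Otherwise $r_j=r^0_{j-1}+D_j+\eta_{j-1}$, and $D_j$ does not depend on $\eta_{j-1}$. Integration over that step bounds the left side of (6) by

$$E\Big[\int\Phi(y)\,\pi^*(y-r^0_{j-1})\,dy\,\Big|\,\tau\Big],\qquad \pi^*(y)=\sup_{|e|\le v}\pi(y-e).$$

Now $r^0_{j-1}$ is independent of $\Phi$, and $\int\pi^*\le Cv^d$. For (7), consider the first $j$ with $|G(r_j,t_j)|>u$. At that step $|D_j|\le nu$, so (6) applies. ∎

Fix $\gamma,\varepsilon>0$ with $\gamma f+2\varepsilon<1$. For a large integer $m$ put

$$k=\lfloor m^\varepsilon\rfloor,\qquad N=km,\qquad R=m^\gamma .$$

Divide the first $N$ steps into blocks $I_1,\dots,I_k$ of $m$ steps each. An event is *negligible* if its probability is $O(m^{-Q})$ for every $Q$, uniformly in $\lambda$. We write $X\prec Y$ if $\{|X|>m^\delta Y\}$ is negligible for every $\delta>0$.

Let $u_R$ be the uniform density on $\{R\le|x|\le2R\}$. It satisfies

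$$\int|u_R(x-y)-u_R(x-y')|\,dx\le C|y-y'|/R. \tag{8}$$

Define a second law $\tilde P$ as follows. In each block $I_i$ choose an independent uniform index $s_i$, and draw $\eta_{s_i}$ from $u_R$ instead of $\pi$. We call these steps *kicks*. The steps strictly between $s_i$ and $s_{i+1}$ form *segment* $i$.

**Lemma 2.** *An event determined by the field, the steps and the clock is negligible under $P$ if and only if it is negligible under $\tilde P$.*

*Proof.* The density of $\tilde P$ with respect to $P$ is $Z=\prod_iZ_i$, where

$$Z_i=\frac1m\sum_{j\in I_i}\frac{u_R(\eta_j)}{\pi(\eta_j)} .$$

The summands are independent, have mean one and are at most $CR^f$. Bernstein's inequality gives

$$P\big(|Z_i-1|>1/(4k)\big)\le2\exp\big(-cm/(k^2R^f)\big),$$

so $\{Z<1/2\}$ is negligible under $P$. Also $EZ^2\le(1+CR^f/m)^k\le2$. Finally, $P(A)\le2\tilde P(A)+P(Z<1/2)$ and $\tilde P(A)^2\le2P(A)$. ∎

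We need two elementary facts about the free walker. The lower bound on $\pi$ gives $1-|\hat\pi(p)|\ge c\min(|p|^f,1)$, and $\hat\pi\in L^2$. By Fourier inversion,

$$\text{the density of } r^0_n\text{ is at most }Cn^{-d/f}. \tag{9}$$

Next, for small $\delta>0$ put $L=m^{1/f+\delta}$ and $T=m^{1/g+\delta}$. Cut a stretch of at most $m$ steps into *pieces*. A new piece starts as soon as $r_j^0$ has moved more than $L$, or $t_j$ more than $T$, from the start of the current piece.

The usual truncation estimates give $P(\max_{j\le m}|r_j^0|>L)\le CmL^{-f}$ and $P(t_m>T)\le CmT^{-g}$. By the strong Markov property, the number $\nu$ of pieces satisfies

$$P(\nu>l)\le\big(Cm^{-\delta\min(f,g)}\big)^l. \tag{10}$$

In particular $E\nu\le2$ for large $m$.

## IV. Averaging along the free flight

In Sections IV–VI we assume (M). Decreasing $a$ and $b$ preserves (M), so we may work with $\kappa<1$. Then $a<f<d$.

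Theorem 1(i) of [11] states the following. If $X_1,\dots,X_k$ are centered, jointly Gaussian vectors whose covariance matrix is at most $\Lambda$ times its block diagonal part, then

$$E\prod_i\Phi_i(X_i)\le\prod_i\|\Phi_i(X_i)\|_\Lambda\qquad(\Phi_i\ge0). \tag{11}$$

For bounded $\Phi_i$, martingale convergence extends this to countable Gaussian families.

**Lemma 3.** *Let each $A_i$ be a union of at most $l$ boxes of size $(L,T)$. Let $w_{ii'}$ be the largest weight (2) between a box of $A_i$ and a box of $A_{i'}$. Then (11) holds for bounded functions of the restrictions $G|_{A_i}$, with*

$$\Lambda=1+C_l\max_i\sum_{i'\ne i}w_{ii'}.$$

*The case $T=\infty$ is allowed, with time factor one.*

*Proof.* It suffices to show $\operatorname{cor}(A_i,A_{i'})\le C_lw_{ii'}$. Use the distance $\max(|x-x'|/L,|t-t'|/T)$. If $b=0$, first enlarge $T$ to infinity. Fix a large number $H$.

Start from the centers of the boxes of $A_i$ and the radius $s=1$. Whenever two centers are within $Hs$ of each other, delete one and multiply $s$ by $H+1$. After fewer than $l$ operations, $A_i$ is covered by boxes of radius $s\le(H+1)^l$ whose centers are more than $Hs$ apart.

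For $H$ large, depending on $l$, these boxes have mutual correlations at most $1/(2l)$. Every linear functional $h$ of $G|_{A_i}$ is therefore a sum of functionals $h_n$ of the individual boxes, with $\sum\|h_n\|_2^2\le2\|h\|_2^2$. Do the same for $A_{i'}$, enlarge all boxes to radius $(H+1)^l$, and apply (2) to each pair. ∎

Define

$$W=\max\{|D_{j'}-D_j|:\ 0\le j\le j'\le N,\ j'-j\le2m\}.$$

**Proposition 4.** *Uniformly in $0<x\le R/k^2$,*

$$D_N^*\,\mathbf 1_{\{W\le x\}}\prec k^{1-\kappa/2}x+k\lambda .$$

*Proof.* By Lemma 2 we may work under $\tilde P$, with the kick times fixed. On $\{W\le x\}$, the stretch before the first kick and the last incomplete segment contribute at most $2x$ to any $D_n$. The forces at the kick times contribute at most $k\lambda\Gamma_N\prec k\lambda$. It remains to sum the complete segments.

Restart the walker from a point $y$ at step $s_i+1$, keeping the same steps and clock. Let $Y_i(y)$ be the sum of the forces it meets in segment $i$, replaced by zero if some partial sum exceeds $x$ in modulus. Put

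$$\psi_i(y)=\int Y_i(y+e)u_R(e)\,de,\qquad \mu_i=E_GY_i(y),\qquad y_i=r_{s_i+1}-\eta_{s_i},$$

where $E_G$ averages over the field only. By stationarity, $\mu_i$ does not depend on $y$. On $\{W\le x\}$ the contribution of segment $i$ is

$$\big[Y_i(y_i+\eta_{s_i})-\psi_i(y_i)\big]+\big[\psi_i(y_i)-\psi_i(r^0_{s_i})\big]+\mu_i+\big[\psi_i(r^0_{s_i})-\mu_i\big]. \tag{12}$$

We bound the partial sums over $i$ of these four terms. A union bound then covers all partial sums at once.

*First term.* Given the field, the clock and the ordinary steps, these are martingale differences in the kicks, bounded by $2x$. By Azuma's inequality their sums are $\prec x\sqrt k$.

*Second term.* On $\{W\le x\}$ we have $|y_i-r^0_{s_i}|=|D_{s_i+1}|\le kx$. By (8), the sums are at most $Ck^2x^2/R\le Cx$.

*Third term.* Given the clock, $\mu_i$ depends only on the steps of segment $i$. By reflection symmetry it is an odd function of them. The $\mu_i$ are thus independent and centered, and their sums are $\prec x\sqrt k$.

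*Fourth term.* Condition on all steps and the clock. The term is then a centered function of the field, bounded by $2x$. It involves only points $(y,t_j)$ with $|y-r_j^0|\le5R$ and $j\in I_i\cup I_{i+1}$.

Given $Q$, choose $l$ so that, by (10) and the proof of Lemma 2, every block has at most $l$ pieces except with probability $O(m^{-Q})$. The relevant points then lie in $2l$ boxes of size $(2L,T)$ centered on the free path. Apply Lemma 3 to exponentials of the terms, together with Hoeffding's lemma. Each component $X$ of a partial sum satisfies

$$E_Ge^{sX}\le e^{2k\Lambda x^2s^2},\qquad \Lambda\le C_l\max_{j<N}\sum_{i\le k}\max_{j'\in I_i}w(j,j'),$$

where $w(j,j')$ is the weight (2) between $(r^0_j,t_j)$ and $(r^0_{j'},t_{j'})$. Since $\delta$ is arbitrary, it remains to prove that

$$\Lambda\le m^{C\delta}k^{1-\kappa} \tag{13}$$

outside a further negligible event. By Lemma 2 we may prove this under $P$.

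Fix $j$. Blocks preceding $j$ are handled by reversing the order of the steps, so consider the blocks following it, numbered $i=1,2,\dots$. Let

$$v_i=\max_{j'\text{ in block }i}\big(1+|r^0_{j'}-r^0_j|/L\big)^{-a}.$$

A random vector $X$ with density at most $\ell^{-d}$ has $E(1+|X|/L)^{-a}\le C(L/\ell)^a$. The pieces of a block, measured from its starting point, are independent of that point. Hence (9) and $E\nu\le2$ give

$$E[v_i\mid\text{steps through block }i']\le Cm^{a\delta}(i-i')^{-a/f}.$$

Every remainder of the sum $\sum_{i\le n}v_i$ thus has conditional mean at most $A=Cm^{a\delta}n^{1-a/f}$. Since $v_i\le1$, repeated use of Markov's inequality (Khas'minskii's argument) shows that the sum exceeds $u(2A+1)$ with probability at most $2^{-u}$, for integer $u$. So the sum is $\prec A$.

A sum of $n\ge m$ waiting times is below $m^{-\delta}n^{1/g}$ with probability at most $\exp(-cm^{g\delta})$, because each of them must then be below that value. Outside a negligible event, the time factor of block $i$ is therefore at most $Cm^{2b\delta}i^{-b/g}$. Summing over dyadic ranges of $i$ gives (13). ∎

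## V. Rare regions

Proposition 4 does not apply when the walker meets a region that moves or traps it over a distance comparable with $R$. We now show that such regions affect few blocks.

Put $B=R/k^3$. Call a block *bad* if, during that block, $D$ moves by more than $B$ from its initial value. Set $q_0=8\big(d(4+4/f)+3\big)$.

**Proposition 5.** *Suppose that*

$$P(D_m^*>B/k)\le\alpha:=m^{-q_0}. \tag{14}$$

*Then the event that more than $\sqrt k$ blocks are bad is negligible, uniformly over all $(m,\lambda)$ satisfying (14).*

*Proof.* In this proof pieces are defined by the spatial condition only. Put

$$L_1=m^\delta L,\qquad L_2=m^{1/f+\delta'},\qquad \delta'=\frac{3d\delta}{d-f},\qquad V=m^{4+4/f},$$

with $\delta$ so small that $f\delta'<\varepsilon/4$. Fix an arbitrary positive integer $l$.

Say that the walker *slips* at step $j$ if, for some $n\le m$,

$$|D_{j+n}-D_j|>B/k\quad\text{and}\quad |r^0_{j'}-r^0_j|\le L\ \text{ for } j\le j'<j+n .$$

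A block with at most $k$ pieces and no slip is not bad.

Let $\beta_j(y)$ be the probability of a slip at step $j$ for a walker at $y$, given the field and the clock. It depends on the field only in $B(y,2L)\times\mathbb R$, and its mean is at most $\alpha$.

*Step 1: the clock.* Call a block *irregular* if $E[\beta_j(0)\mid\tau]>\alpha^{1/2}$ for one of its steps. This has probability at most $m\alpha^{1/2}$, and depends only on the waiting times of that block and the next. Hence there are at most $2l$ irregular blocks, except with probability $2(N\alpha^{1/2})^l\le m^{-l}$.

Fix such a clock. The remaining blocks form at most $2l+1$ runs of consecutive blocks, and it suffices to treat one run $J$.

*Step 2: the field.* Call a unit lattice cube a *defect* if the integral of $\sum_{j\in J}\beta_j$ over it exceeds $\alpha^{1/4}$. This has probability at most $N\alpha^{1/4}$. For $l$ cubes at mutual distances at least $L_1$, Lemma 3 applies with $T=\infty$ and $\Lambda\le2$. All of them are therefore defects with probability at most $(N\alpha^{1/4})^{l/2}$.

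Call $y$ *tame* if the defects meeting $B(y,V)$ can be covered by $l$ balls of radius $2L_1$. A union bound gives

$$P(y\text{ is not tame}\mid\tau)\le\big(CV^dN^{1/2}\alpha^{1/8}\big)^l\le m^{-l}.$$

Stop the walker at the first $j\in J$ at which $r_j$ is not tame or the force exceeds $N$. By Lemma 1, this happens with probability at most $CN^{2d+1}m^{-l}$, apart from a negligible event.

*Step 3: escape.* Now fix the field as well. We claim that, given any history up to the start of a block of $J$, the following has probability at least $cm^{-f\delta'}$: either the walker is stopped during this block, or no later block of $J$ is bad.

Since $\pi\ge cL_2^{-f}u_{L_2}$, we can mark steps independently with probability $cL_2^{-f}$ in such a way that marked steps have density $u_{L_2}$. With probability at least $cm^{-f\delta'}$ the block contains a marked step. Let $s$ be the first one, and suppose that the walker has not been stopped by then. In particular $r_s$ is tame.

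Let $z_j=r_{s+1}+r_j^0-r^0_{s+1}$, for $s<j\le N$, be the free continuation of the path. Each of the following events has conditional probability $1-o(1)$.

(a) The path $z$ stays in $B(r_s,V/2)$. Each later block, and the remainder of the present one, has at most $k$ pieces. This follows from (10) and the tail bound preceding it.

(b) The path $z$ stays farther than $3L_1$ from the centers of the $l$ balls covering the defects near $r_s$. Indeed, $z_{s+1}$ has density at most $CL_2^{-d}$. By (9) and $E\nu\le2$, the probability of failure is at most

$$Cl\sum_{i\ge0}L_1^d\min\big(L_2^{-d},(im)^{-d/f}\big)\le Cl\,(L_1/L_2)^d\,\frac{L_2^f}m=Cl\,m^{-d\delta}.$$

Here we used $d>f$.

(c) No slip occurs at a step $j>s$ of $J$ from a cube that meets $B(r_s,V)$ and is not a defect. Each $r_j$ has a bounded density, so the probability of failure is at most $CV^d\alpha^{1/4}$.

Suppose that (a)–(c) hold and that $j>s$ is the first step of $J$ with a slip. Each piece begun after $s$ and before $j$ changes $D$ by at most $B/k$. Hence $|r_j-z_j|\le kB\le L_1$. By (a) and (b), $r_j$ lies in $B(r_s,V)$ and outside the defects, which contradicts (c). So no such slip occurs, and the claim follows.

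Apply the claim successively at the ends of bad blocks. The probability of $2n$ bad blocks in $J$ before stopping is at most $(1-cm^{-f\delta'})^n$. This is negligible for $n$ of order $\sqrt k/l$. As $l$ was arbitrary, the proposition follows. ∎

## VI. Scaling analysis

*Proof of Theorem 1.* Reduce $\kappa$ if necessary, so that $2-2/f<\kappa<1$. Choose

$$1-\kappa/2<\theta_1<\gamma<1/f,$$

and then $\varepsilon>0$ with $\gamma f+2\varepsilon<1$ and $\gamma-4\varepsilon>\theta_1$.

Suppose that (14) holds at scale $m$. We claim that

$$D_N^*\prec k^{1-\kappa/2}W+k\lambda. \tag{15}$$

If $W\le R/(2k^2)$, use Proposition 4 with the least $x\in\{\lambda,2\lambda,4\lambda,\dots\}$ such that $x\ge W$. By (7), only $O(\log m)$ values of $x$ occur outside a negligible event. If $W>R/(2k^2)=kB/2$, Proposition 5 gives $D_N^*\le\sqrt k\,W+kB\le3\sqrt k\,W$ outside a negligible event. This proves (15).

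Put $U_q(n)=\|D^*_n\|_q/\lambda$. Since $D_N^*$ and $W$ are at most $\lambda N\Gamma_N$, negligible events contribute $o(\lambda)$ to their $q$-norms. By (6) with $v=N^2$,

$$\|W\|_q/\lambda\le CN^{(2d+1)/q}U_q(2m)+1.$$

Thus, for any $\delta>0$, all sufficiently large $q$ and all $m\ge m_0(\delta,q)$, condition (14) implies

$$U_q(km)\le m^\delta\big[k^{1-\kappa/2}U_q(2m)+k\big].$$

Given $\theta>1-\kappa/2$, choose $\delta$ small enough. For large $q$ and $m$, and any $A\ge1$, we obtain

$$\text{(14) and }\ U_q(2m)\le A(2m)^\theta\quad\Longrightarrow\quad U_q(km)\le A(km/2)^\theta. \tag{16}$$

Every large $n$ satisfies $2m<km/2\le n\le km$ for some $m$, and $U_q$ is nondecreasing. So (16) is an induction step in $n$, valid for $n>n_0$, with $n_0$ independent of $\lambda$ and $A$.

First take $\theta=\theta_1$. Choose $q$ so large that, for large $m$, the bound $\|D^*_{2m}\|_q\le(2m)^{\theta_1}$ implies (14) by Markov's inequality. This is possible because $B/k\ge m^{\gamma-4\varepsilon}$.

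By (7), there is $A\ge1$, independent of $\lambda$, with $U_q(n)\le An^{\theta_1}$ for $n\le n_0$. Set $\lambda_0=1/A$. For $\lambda\le\lambda_0$ the induction hypothesis itself supplies (14). Hence the bound holds for all $n$, and (14) holds for all large $m$.

With (14) established, repeat the induction for any $\theta>\theta_*$ and any large $q$, with a new constant $A$. If the original $\kappa$ was at least one, use a reduced value close enough to one, keeping $\gamma$ and $\varepsilon$ fixed. This proves (3). ∎

*Proof of the Corollary.* The moment bounds and the Borel–Cantelli lemma give $D^*_n=O(n^\theta)$ almost surely, for every allowed $\theta$. Since $P(t_n\le t)\le\exp(-cnt^{-g})$ for $t\ge1$, also $n(t)=O(t^{g+\delta})$ almost surely, for every $\delta>0$. This gives (4).

By Fubini's theorem, for almost every field the two rescaled processes differ by a quantity that tends to zero almost surely, uniformly on bounded time intervals. ∎

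Suppose in addition that the steps and waiting times lie in the normal domains of attraction of an isotropic $f$-stable law and a one-sided $g$-stable law. The free process then converges to an $f$-stable motion evaluated at the inverse of an independent $g$-stable subordinator [5]. By the Corollary, so does the walker in almost every field. In suitable units, the limiting density has the Fourier–Laplace transform $s^{g-1}/(s^g+|p|^f)$ obtained in [1] without a force.

## VII. Strong disorder

We now assume (E) and (N), and set $\lambda=1$. No small parameter is available to start an induction. Instead we use the fact that a walker with a spread out starting point learns little about any one coefficient $\xi_i$.

Choose $\gamma<1/f$ such that

$$4c_1:=\gamma\min(d,3a/2)-3/2>0 .$$

This is possible precisely because $d>3f/2$ and $a>f$.

Consider $M\le m$ walkers that are independent given $G$. Each starts with density $u_R$ and makes at most $2m$ steps. The *record* of a walker consists of its positions and the variables $\zeta_j,\sigma_j$.

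**Lemma 6.** *Let $H\in[0,1]$ be a function of the records, and let $h=E[H\mid\xi]$. For every $Q$ and all $m\ge m_0(Q)$,*

$$\operatorname{Var}h\le M^2m^{-c_1}EH+m^{-Q}. \tag{17}$$

*Proof.* *Step 1: influences.* Let $\varphi$ be a finite sum of functions $\pm\varphi_i$ from one class $\mathcal I_\ell$. Differentiating the Gaussian likelihood of the records shows that the derivative of $h$ in the corresponding direction is

$$E\Big[H\sum_j\sigma_j^{-1}\varphi(r_j)\cdot\omega_j\,\Big|\,\xi\Big],$$

where the sum runs over the steps of all walkers. The sum is a martingale. By Burkholder's inequality its conditional $q$-norm is at most $C_q(Mm)^{1/2}\ell^{-a/2}$. Hölder's inequality and a choice of signs give

$$\sum_{i\in\mathcal I_\ell}|\partial_ih|\le C_q(Mm)^{1/2}\ell^{-a/2}h^{1-1/q}. \tag{18}$$

*Step 2: reading the coefficients.* Let $X_i(u)=u\xi_i+B_i(u)$, with independent Brownian motions $B_i$. Put $K_\ell=C\ell^{-a/2}\log^2(2\ell)$. We generate the walkers one after another, as follows.

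To make a step from $r$, first draw $(\zeta,\sigma)$. For each $i\in\mathcal I_\ell$, read the next unused increment of $X_i$ over a length $\sigma^{-2}K_\ell|\varphi_i(r)|$. Divide the increment by its length, multiply by $\varphi_i(r)$, and sum over all $i$ with $\varphi_i(r)\ne0$. Given $\xi$ and the past, the result is Gaussian with mean $G(r)$. Its covariance is at most

$$\sigma^2\sum_\ell K_\ell^{-1}\sum_{i\in\mathcal I_\ell}|\varphi_i(r)|\le\sigma^2$$

times the identity, if the constant in $K_\ell$ is large. Add independent Gaussian noise to bring the covariance up to $\sigma^2$ times the identity, and add $\zeta$. This reproduces (1).

Put $\rho=m^{-c_1}$, and let $\mathcal S$ be generated by all the paths $X_i$ on $[0,\rho^2]$. Call $i$ *opened* once the total length read from $X_i$ exceeds $\rho^2$. Let $p_i$ be the probability that this happens.

Averaged over the stationary field, the displacement of a walker is independent of its starting point. Each position therefore has density at most $CR^{-d}$. Markov's inequality and (E) give

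$$p_i\le C\rho^{-2}Mm\,\ell^{-a}\log^2(2\ell)\min\big(1,(\ell/R)^d\big),\qquad \sum_ip_i\le C\rho^{-2}Mm. \tag{19}$$

In particular, only finitely many indices are opened.

*Step 3: the argument of [13].* Given $\mathcal S$, the pairs $(\xi_i,X_i)$ are independent. The variable $H$ is computed from auxiliary randomness by opening these pairs one at a time. Let $\xi^n$ be obtained from $\xi$ by resampling the first $n$ opened coordinates from their conditional laws.

Given the history of the first $n$ openings, $\xi^n$ has the conditional product law of $\xi$. The next opening resamples one of its coordinates, and that history determines which one. After the last opening, $\xi^n$ is independent of $H$. Telescoping $h(\xi^n)$ therefore gives

$$|\operatorname{Cov}(H,h\mid\mathcal S)|\le\sum_iP(i\text{ opened}\mid\mathcal S)\,E\big[|h-h^{(i)}|\,\big|\,\mathcal S\big], \tag{20}$$

where $h^{(i)}$ is $h$ with $\xi_i$ resampled. Given $\mathcal S$, the variable $\xi_i$ is Gaussian with variance at most one. By the one-dimensional $L^1$ Poincaré inequality, the last factor in (20) is at most $CE[\,|\partial_ih|\mid\mathcal S]$.

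*Step 4: removing the conditioning.* The information in $\mathcal S$ about $\xi_i$ is contained in $X_i(\rho^2)$, whose correlation with $\xi_i$ is at most $\rho$. Hence

$$\operatorname{Var}E[h\mid\mathcal S]\le\rho^2\operatorname{Var}h,\qquad E[\Phi\,\Psi(\xi)]\le\|\Phi\|_{1+\rho}\|\Psi\|_{1+\rho} \tag{21}$$

for $\mathcal S$-measurable $\Phi$. The second inequality is Gaussian hypercontractivity [12].

Put $J_i=E|\partial_ih|$. Since $|\partial_ih|\le Cm$, the mean of the $i$th term of (20) is at most $C(p_iJ_i)^{1/(1+\rho)}$. For $\rho\le1/3$ and $y\ge0$,

$$y^{1/(1+\rho)}\le ey+e^{-1/(4\rho)}\sqrt y ,$$

as one sees by comparing $y$ with $e^{-1/\rho}$. The sum $\sum_i\sqrt{p_iJ_i}\le\sum_i(p_i+J_i)$ is polynomially bounded in $m$, so the second part contributes less than any power of $m$. For the first part, (18) and (19) give

$$\sum_ip_iJ_i\le C_q\rho^{-2}(Mm)^{3/2}R^{-\min(d,3a/2)}(\log m)^3(EH)^{1-1/q}=C_qM^{3/2}m^{-2c_1}(\log m)^3(EH)^{1-1/q}.$$

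Finally,

$$\operatorname{Var}h=\operatorname{Cov}(H,h)=E\operatorname{Cov}(H,h\mid\mathcal S)+\operatorname{Cov}\big(H,E[h\mid\mathcal S]\big).$$

By (21), the last term is at most $\frac12\rho^2EH+\frac12\operatorname{Var}h$. Use $y^{1-1/q}\le m^{c_1/2}y+m^{-c_1(q-1)/2}$ and take $q$ large. This gives (17). ∎

**Lemma 7.** *Let $Y\in[-1,1]$ be a function of one record, and let $c_2=c_1/10$. Then $E[Y\mid G]-EY\prec m^{-c_2}$, uniformly in $Y$.*

*Proof.* Put $s=m^{-c_2}$ and $P_l=P(|E[Y\mid G]-EY|>2ls)$. Lemma 6 with $M=1$ and $H=(1+Y)/2$ gives $P_1\le Cm^{-8c_2}$.

Now take $M=\lceil m^{3c_2}\rceil$ walkers. Let $H$ be the indicator that their average of $Y$ differs from $EY$ by more than $(2l+1)s$. By Hoeffding's inequality, $EH\le P_l+2e^{-Ms^2/2}$, and $h\ge1/2$ on the event defining $P_{l+1}$. Thus

$$P_{l+1}\le4Eh^2\le4P_l^2+Cm^{-4c_2}P_l+O(m^{-Q}).$$

By induction, $P_l=O(m^{-4c_2l})$ for each fixed $l$. ∎

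*Proof of Theorem 2.* Choose $\varepsilon\le\min(c_2,\gamma)$ with $\gamma f+2\varepsilon<1$. The quantity

$$S_n=r_n-\sum_{j<n}\zeta_j=D_n+\sum_{j<n}\sigma_j\omega_j$$

is a function of the record. Call $\theta$ *admissible* if $\max_{j\le m}|S_j|\prec m^\theta$. By (7), $\theta=1$ is admissible. We show that if $\theta\ge1/2$ is admissible, then so is $(\theta+\varepsilon/2)/(1+\varepsilon)$.

By Lemma 1, outside a negligible event all increments of $S$ over at most $2m$ of the first $N$ steps are bounded by $x=m^{\theta+\delta}$. Pass to $\tilde P$, defined on the triples $(\zeta_j,\sigma_j,\omega_j)$ by the same density $Z$, and fix the kick times.

Let $Y_i$ be one component of the increment of $S$ over segment $i$, divided by $x$ and replaced by zero if it exceeds one in modulus. Given the field and the steps before $s_i$, its mean is $\psi_n(r_{s_i}+G(r_{s_i}))$. Here $n$ is the length of the segment, and $\psi_n(y)$ is the corresponding mean, given the field, for a walker starting with density $u_R(\cdot-y)$.

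Reflection symmetry gives $E\psi_n(y)=0$. Lemmas 7 and 1 then give

$$\max_{j<N,\ n\le2m}|\psi_n(r_j)|\prec m^{-c_2}$$

under $P$, and hence under $\tilde P$. By (7) and (8), the shift by $G(r_{s_i})$ changes $\psi_n$ by an amount $\prec1/R$.

Each kick time contributes $G+\sigma\omega\prec1$ to $S$, and the two end stretches contribute at most $2x$. Azuma's inequality now yields

$$\max_{j\le N}|S_j|\prec x\big(\sqrt k+km^{-c_2}+k/R\big)+k\le Cx\sqrt k .$$

By Lemma 2 the same holds under $P$. Since $\delta$ is arbitrary and every large $n$ lies in some interval $[N/2,N]$, the improved exponent is admissible.

By iteration, every $\theta>1/2$ is admissible. Given the $\sigma_j$, the sum $\sum_{j<n}\sigma_j\omega_j$ is Gaussian with variance at most $n$ in each component, so the same bounds hold for $D$. Inequality (7) converts them into moment bounds. ∎

## VIII. Power law force fields

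We verify the hypotheses for the fields (5), and show that the exponent in Theorem 1 cannot be lowered.

*Condition (M).* Consider first the static field with covariance $C$. Derivatives of $\hat C$ of order $n$ are $O(|p|^{a-d-n})$. By dyadic decomposition, those of $C$ are $O(|x|^{-a-n})$.

Let $\mu$ be a finitely supported vector measure in $B(x,L)$, and let $\|\mu\|^2$ be the variance of $\int G\cdot d\mu$. Choose a smooth cutoff $\chi$, equal to one on the unit ball and supported in the ball of radius two. For $n\in\mathbb Z^d$ put $e_n(y)=\chi((y-x)/L)e^{in\cdot y/L}$. Since $\hat C\ge c|p|^{a-d}(1+|p|^2)^{-d}$, the Cauchy–Schwarz inequality in Fourier space gives

$$\Big|\int e_n\,d\mu\Big|^2\le C\|\mu\|^2\int|\hat e_n(p)|^2|p|^{d-a}(1+|p|^2)^d\,dp\le CL^a(1+|n|)^{3d}\|\mu\|^2 .$$

Now let $\mu'$ be supported in $B(x',L)$, with $|x-x'|\ge8L$. Multiply $C(y-y')$ by the two cutoffs and expand it in a double Fourier series of period $2\pi L$. The coefficients are $O\big(|x-x'|^{-a}(1+|n|+|n'|)^{-Q}\big)$ for every $Q$. The covariance of the two functionals is therefore at most $C(L/|x-x'|)^a\|\mu\|\|\mu'\|$.

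For $0<b<1$, write

$$(1+|t|)^{-b}=\Gamma(b)^{-1}\int_0^\infty u^{b-1}e^{-u}e^{-u|t|}\,du .$$

This shows that the temporal spectral density is at least $c|p|^{b-1}(1+p^2)^{-1}$. The same argument thus applies in time, with $(d,a)$ replaced by $(1,b)$. For a product covariance, the Gaussian space of a box is a tensor product, and the two maximal correlations multiply. This proves (M).

*Condition (E).* Let $b=0$. Take a smooth radial $\chi$, supported in $1/2\le|p|\le2$, with $\sum_{\ell\in2^{\mathbb Z}}\chi(\ell p)^2=1$. Let $\Phi_\ell$ have Fourier transform $\chi(\ell p)\hat C(p)^{1/2}$. By Poisson summation, the field

$$\sum_\ell\sum_{y\in\ell\mathbb Z^d}\ell^{d/2}\Phi_\ell(x-y)\,\xi_{\ell,y}$$

has covariance $C$ when the $\xi_{\ell,y}$ are independent standard normal vectors. Integration by parts gives

$$\ell^{d/2}|\Phi_\ell(x)|\le C\ell^{-a/2}\min(1,\ell^d)(1+|x|/\ell)^{-d-1}.$$

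Placing all scales $\ell\le1$ in the class $\mathcal I_1$ gives (E).

*Optimality.* At fixed $n$, continuity of the field gives $D_n/\lambda\to\sum_{j<n}G(r_j^0,t_j)$ as $\lambda\to0$.

For $a<d$, the trace of $C$ is the convolution of a Riesz kernel with a positive Bessel kernel, so it is at least $c(1+|x|)^{-a}$. With probability bounded below, $|r^0_j|\le Cj^{1/f}$ and $t_j\le Cj^{1/g}$. Fatou's lemma gives

$$\liminf_{\lambda\to0}\lambda^{-2}E|D_n|^2\ge c\sum_{j,j'<n}(1+|j-j'|)^{-\kappa}\ge c'n^{2\theta_*}.$$

For $a=d$ the trace is positive, and the diagonal terms alone give the lower bound $cn=cn^{2\theta_*}$.

Hence (3) fails for every $\theta<\theta_*$. When $a\le2f-2-fb/g$, it fails for every $\theta<1/f$.

## IX. Discussion and conclusion

We have proved that, in $d\ge2$, a weak Gaussian force field satisfying (M) leaves the whole scaling limit of a continuous time Lévy flight unchanged when

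$$a>a_c=2f-2-\frac{fb}{g}.$$

For static fields this establishes the irrelevance of disorder predicted in [1,2,4], including short range disorder for all $f<2$.

For time dependent fields it gives an answer to the question raised in [1]. After $n$ steps the clock reads about $n^{1/g}$, so the waiting times turn the decay exponent $b$ into $b/g$. Long waits therefore help the walker to average the field. If $b\ge g(2-2/f)$, any positive spatial decay exponent suffices.

For static fields with $a>f$ in $d\ge3$, Theorem 2 shows that the value $z=f/g$ does not depend on the disorder being weak.

The results concern the stepwise equations (1) and do not cover $d=1$. The threshold is shown to be sharp for the estimate (3), which is uniform in the coupling; we have not determined the behavior at fixed coupling for $a\le a_c$. Nor do we treat strong disorder for time dependent fields, for $2f-2<a\le f$, or in $d=2$ with $f\ge4/3$.
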